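\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand\Z{{\mathbb Z}}
\newcommand\geol{\mathsf{Geo}}
\newcommand\sphl{\mathsf{SL}}
\newcommand\geocl{\mathsf{ConjGeo}}
\newcommand\mincl{\mathsf{ConjMinLenSL}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hyperbolicity and geodesic languages]{Hyperbolicity and geodesic languages over all generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated acylindrically hyperbolic group has the
falsification by fellow traveler property (FFTP) over every finite generating
set if and only if it is word hyperbolic. An arbitrary finitely generated group
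is word hyperbolic if and only if every graph on which it acts geometrically has
the FFTP; for cubulated groups, finiteness of the set of cone types in each of
these graphs is enough. We also answer a question of Ciobanu and Hermiller, by
showing that neither regularity of the geodesics nor the FFTP implies regularity
of the conjugacy geodesics.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The geodesic words of a word hyperbolic group form a regular language, whatever
finite generating set is used. Neumann and Shapiro~\cite{NS} extracted from
Cannon's proof of this fact~\cite{Cannon} the falsification by fellow traveler
property, which has since become the standard way to prove that languages of
geodesics are regular. In this paper we prove converses to Cannon's theorem, and
we show that this property does not control conjugacy geodesics.

We first fix some notation. Groups are finitely generated, and generating sets
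are finite, closed under inversion, and do not contain the identity. For
$G=\gen S$ we write $l(w)$ for the length of a word $w\in S^*$, $|g|$ for the
length of $g\in G$, and $d$ for the metric of the Cayley graph. A word is a
\emph{conjugacy geodesic} if no shorter word represents a conjugate of the element
that it represents. Given an ordering of $S$, we let $y_g$ be the shortlex least
word for $g$. As in the work of Ciobanu, Hermiller, Holt and Rees~\cite{CHHR}, we put
\begin{align*}
\geol(G,S)&:=\{w\in S^*\mid w\text{ is a geodesic}\},\\
\geocl(G,S)&:=\{w\in S^*\mid w\text{ is a conjugacy geodesic}\},\\
\sphl(G,S)&:=\{y_g\mid g\in G\},\\
\mincl(G,S)&:=\geocl(G,S)\cap\sphl(G,S).
\end{align*}
A \emph{$G$-graph} is a connected, locally finite graph on which $G$ acts properly
and cocompactly. A graph has the \emph{falsification by fellow traveler property}
(FFTP) if there is a constant $K\ge1$ such that every non-geodesic edge path lies
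within Hausdorff distance $K$ of a shorter path with the same endpoints. We say
that $(G,S)$ has the FFTP if its Cayley graph does. In that case $\geol(G,S)$ is
regular and the growth series is rational \cite[Props.~4.1,\,4.2]{NS}.

Many groups have the FFTP over a well chosen generating set. They include
virtually abelian groups, Coxeter groups, Garside groups, Artin groups that are
right-angled or of large type, and groups that are hyperbolic relative to any of
these; see \cite{AC} and the references there. Much less is known about arbitrary
generating sets. Antol\'in and Ciobanu observe in \cite[Section~1.1]{AC} that
hyperbolic groups and abelian groups are the only classes known to have the FFTP
over all of them. An example of Cannon \cite{NS} shows that it can fail, along with the
regularity of $\geol$, in a virtually abelian group, and Elder~\cite{Elder} found a
generating set of the same group for which it fails although $\geol$ is regular.
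The results of \cite{CHHR} on conjugacy follow the same pattern. The language
$\geocl$ is shown there to be regular over every generating set of a hyperbolic
group, and over particular generating sets in several other families.

In Section~\ref{sec:graphs} we show that this pattern has a general cause.
Theorem~\ref{thm:graphs} proves that a group $G$ is hyperbolic if and only if
every $G$-graph has the FFTP. The idea is to attach to the Cayley graph a copy of
an automaton for the shortlex language. In the new graph, the FFTP forces every
geodesic to stay close to a shortlex word, and then Papasoglu's theorem on thin
bigons~\cite{Pap} applies.

Sections~\ref{sec:morse} and~\ref{sec:gens} reproduce this construction inside a
Cayley graph of the group itself. The outcome is our main result,
Theorem~\ref{thm:main}:
\begin{quote}\em
An acylindrically hyperbolic group has the FFTP over every generating set if and
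only if it is hyperbolic.
\end{quote}
No assumption is made about the way in which hyperbolicity fails. In particular,
the group is not required to contain $\Z^2$. It follows that an arbitrary group
$G$ is hyperbolic if and only if $G*\Z$ has the FFTP over every generating set
(Corollary~\ref{cor:free}). The theorem also applies to relatively hyperbolic
groups. For example, every generating set of the fundamental group of a cusped
hyperbolic $3$-manifold can be enlarged to one with the FFTP~\cite{AC}, and we now
see that some of them have to be enlarged.

We then weaken the FFTP to regularity. Corollary~\ref{cor:notreg} produces
generating sets with non-regular $\geol$ for many acylindrically hyperbolic
groups, among them $\Z^2*\Z$. In Section~\ref{sec:cubes},
Theorem~\ref{thm:cubes} proves that a cubulated group $G$ is hyperbolic if and only
if every $G$-graph has finitely many cone types. The closest earlier result is
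that of Hughes, Nairne and Spriano~\cite{HNS}, who characterize hyperbolic groups
by the regularity of languages of quasigeodesics. Our hypotheses concern geodesics
only, and it is the metric that varies. Table~\ref{table} collects these
characterizations.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Result & Class of groups $G$ & $G$ is hyperbolic if and only if\\ \hline\hline
Thm.~\ref{thm:graphs} & all & every $G$-graph has the FFTP\\ \hline
Thm.~\ref{thm:main} & acylindrically hyperbolic & every $(G,X)$ has the FFTP\\ \hline
Cor.~\ref{cor:free} & all & every $(G*\Z,X)$ has the FFTP\\ \hline
Thm.~\ref{thm:cubes} & cubulated & every $G$-graph has\\
 & & finitely many cone types\\ \hline
\end{tabular}
\medskip
\caption{Characterizations of hyperbolicity in
Sections~\ref{sec:graphs}--\ref{sec:cubes}}\label{table}
\end{table}

Section~\ref{sec:conj} concerns conjugacy. Ciobanu and Hermiller asked at the end
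of \cite{CH} whether $\geocl(G,X)$ is regular whenever $\geol(G,X)$ is. By
\cite[Cor.~3.8]{CHHR} this is so if $(G,X)$ has the FFTP and satisfies a further
condition on shortening words by bounded conjugation. Theorem~\ref{thm:conj} shows
that the answer is negative, and that the further condition cannot be dropped. The
group in this example is $F_2\times F_2\times\Z/4\Z$.

Two natural problems are not settled here. We do not classify all groups that have
the FFTP over every generating set. Abelian groups show that some hypothesis is
needed in Theorem~\ref{thm:main}, and we conjecture that every non-hyperbolic
example is virtually abelian. We also do not know whether Theorem~\ref{thm:cubes}
holds for groups that are not cubulated.

\section{Attaching an automaton to a Cayley graph}\label{sec:graphs}

The \emph{defect} of a path is its length minus the distance between its
endpoints. Applying the FFTP repeatedly gives the following fact, which we use
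throughout.
\begin{equation}\label{eq:LS}
\parbox{0.8\textwidth}{A path of defect $m$ lies within Hausdorff distance $Km$ of
a geodesic with the same endpoints.}
\end{equation}
Our definition of the FFTP agrees with the synchronous one of \cite{CHHR}. Indeed,
it is enough to shorten the shortest non-geodesic initial segment of a path. This
segment and its replacement have defect at most $2$, and two such paths at
Hausdorff distance at most $K$ synchronously $(2K+2)$-fellow travel. The same
reduction shows that hyperbolic graphs have the FFTP, since the segment in question
is a geodesic followed by one edge.

The first lemma is known (see \cite{AL}); we include a short proof.

\begin{lemma}\label{lem:SL}
If $(G,S)$ has the FFTP, then $\sphl(G,S)$ is regular.
\end{lemma}

\begin{proof}
The geodesics form a regular language, and so do the words of defect at least $2$,
by \cite[Prop.~3.6]{CHHR}. A geodesic lies outside $\sphl$ precisely when it has a
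suffix $xv$, with $x\in S$, such that $y^{-1}xv$ has defect at least $2$ for some
letter $y<x$. This is a regular condition.
\end{proof}

\begin{lemma}\label{lem:thin}
Suppose that $(G,S)$ has the FFTP, and that there is a uniform bound on the
Hausdorff distance between two geodesics joining the same pair of vertices. Then
$G$ is hyperbolic.
\end{lemma}

\begin{proof}
Papasoglu~\cite{Pap} proved that a Cayley graph is hyperbolic if its geodesic
bigons are uniformly thin, where the two corners of a bigon may lie in the
interiors of edges. Given such a bigon, move each corner to a nearest vertex. The
two sides become edge paths of defect at most $2$, and by \eqref{eq:LS} these are
$2K$-close to geodesics joining the same pair of vertices.
\end{proof}

Now let $L\subseteq\geol(G,S)$ be a regular language. Choose a partial
deterministic automaton for $L$, with state set $Q$, initial state $q_0$ and
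transitions $q\mapsto q\cdot x$, such that
\begin{equation}\label{eq:aut}
\parbox{0.8\textwidth}{no transition enters $q_0$, and all transitions that enter a
given state have the same label.}
\end{equation}
This can be arranged by making each state record the last letter read. Let
$\Gamma_L$ be the undirected graph with vertex set $G\times(Q\sqcup\{0\})$ and the
following edges, for $g\in G$, $x\in S$ and $q\in Q$:
\begin{itemize}
\item \emph{horizontal} edges from $(g,0)$ to $(gx,0)$, and from $(g,q)$ to
$(gx,q\cdot x)$ when $q\cdot x$ is defined;
\item \emph{vertical} edges from $(g,q)$ to $(g,0)$.
\end{itemize}
A horizontal edge is read as $x$ in the direction given and as $x^{-1}$ in the
opposite direction. The graph $\Gamma_L$ is a $G$-graph, and its projection to the
Cayley graph does not increase distances. Each word of $L$ determines a path from
$(1,q_0)$, which we call its \emph{run}.

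\begin{lemma}\label{lem:run}
Let $g\in G$ and let $q$ be an accept state. Every path in $\Gamma_L$ from
$(1,q_0)$ to $(g,q)$ of length at most $|g|+1$ is the run of a word of $L$ that
represents $g$.
\end{lemma}

\begin{proof}
The path has at least $|g|$ horizontal edges and an even number of vertical edges,
so it has no vertical edges. Its label represents $g$ and has length at most
$|g|+1$, and therefore contains no subword $xx^{-1}$. By \eqref{eq:aut}, the first
edge follows a transition forwards. If a forward edge were followed by a backward
one, then the two transitions would enter the same state, and by \eqref{eq:aut}
the label would contain a subword $xx^{-1}$. So every edge is followed forwards.
\end{proof}

\begin{theorem}\label{thm:graphs}
A group $G$ is hyperbolic if and only if every $G$-graph has the FFTP.
\end{theorem}

\begin{proof}
If $G$ is hyperbolic then every $G$-graph is hyperbolic, and so has the FFTP.
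Conversely, suppose that every $G$-graph has the FFTP, and fix a generating set
$S$. By Lemma~\ref{lem:SL} we can form $\Gamma_L$ with $L=\sphl(G,S)$. Let $K$ be
its FFTP constant.

Let $w$ be a geodesic word for $g\in G$, and let $(g,q)$ be the end of the run of
$y_g$. Consider the path that goes from $(1,q_0)$ to $(1,0)$, follows $w$ to
$(g,0)$, and ends at $(g,q)$. It has length $|g|+2$, while the run of $y_g$ has
length $|g|$. So it is $K$-close to a shorter path. By Lemma~\ref{lem:run} that
path is the run of $y_g$, the only word of $L$ representing $g$. Projecting to the
Cayley graph, we see that $w$ is $K$-close to $y_g$. Now Lemma~\ref{lem:thin}
applies.
\end{proof}

\section{Morse elements and the FFTP}\label{sec:morse}

In this section $(G,S)$ has the FFTP with constant $K$, and $t\in G$ is a
\emph{Morse} element. This means that there is an integer $\kappa\ge1$ with
$|i|/\kappa\le|t^i|\le\kappa|i|$ for all $i$, and that every quasigeodesic from
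$t^i$ to $t^j$ lies within a Hausdorff distance of $\{t^i,\dots,t^j\}$ that depends
only on its quasigeodesic constants. Let $M$ be such a distance for geodesics; we
take $K$ and $M$ to be integers. Morse elements have the following property of
\emph{middle recurrence} \cite[Prop.~3.24]{DMS},\,\cite{ADT}. There is an
$\epsilon>0$ such that for every $\lambda$ there is a $D$ for which
\begin{equation}\label{eq:R}
\parbox{0.8\textwidth}{every path from $1$ to $t^n$ of length at most $\lambda n$
passes within $D$ of some $t^i$ with $\epsilon n\le i\le(1-\epsilon)n$.}
\end{equation}

For $Y\subseteq G$, let $\pi_Y(x)$ be the set of points of $Y$ nearest to $x$. For
points or subsets $U,V$ of $G$, put $d_Y(U,V):=\diam(\pi_Y(U)\cup\pi_Y(V))$. The
set $Y$ is \emph{strongly contracting} if $d_Y(x,x')$ is bounded over all pairs
with $d(x,x')\le d(x,Y)$. Morse elements need not be strongly contracting in
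general. Statements like the next one were proved for Garside groups in \cite{CW}
and for injective spaces in \cite{SZ}.

\begin{lemma}\label{lem:contracting}
The subgroup $Y=\gen t$ is strongly contracting.
\end{lemma}

\begin{proof}
Let $n$ be a large integer, to be chosen below, and put
\[
E:=9\kappa n,\qquad \rho:=K(E+2)+M,\qquad j:=n+2\kappa\rho .
\]
Given $x,x'\in G$, $p\in\pi_Y(x)$ and $p'\in\pi_Y(x')$, let $e$ be the defect of a
broken geodesic $[x,p][p,p'][p',x']$. We claim that $e<E$ whenever
$d(p,p')\ge\kappa j$. This proves the lemma, since $d(x,x')\le d(x,Y)$ implies that
$e\ge d(p,p')$.

Suppose that $d(p,p')\ge\kappa j$ and $e\ge E$. Move $x$ towards $p$, and then $x'$
towards $p'$, one edge at a time. The points $p,p'$ remain nearest points, and $e$
falls to $0$ in steps of at most $2$. So we may assume that $E\le e\le E+2$. By
\eqref{eq:LS}, there is a geodesic $\gamma$ from $x$ to $x'$ within Hausdorff
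distance $K(E+2)$ of the broken geodesic. It is enough to show that $\gamma$ passes
within $2\kappa n$ of both $p$ and $p'$. For then, in whichever order it does so,
its length is at least $d(x,Y)+d(p,p')+d(x',Y)-8\kappa n$, and so
$e\le8\kappa n<E$.

By symmetry we need only consider $p$, and we may assume that $p=1$ and
$p'=t^\ell$ with $\ell\ge j$. Form a path from $1$ to $t^n$ out of five pieces.
\begin{enumerate}
\item Follow $[p,x]$ to the vertex $x_1$ at distance $\min\{2\rho,d(p,x)\}$ from $p$.
\item Go from $x_1$ to $\gamma$ in at most $\rho$ steps, and in no steps if $x_1=x$.
\item Follow $\gamma$ to a vertex within $\rho$ of $t^j$.
\item Go to $t^j$ in at most $\rho$ steps.
\item Visit $t^{j-1},\dots,t^n$ in turn, taking at most $\kappa$ steps for each.
\end{enumerate}
The total length is at most $8\rho+2\kappa j$, which is at most $\lambda n$ for
some $\lambda$ independent of $n$. By \eqref{eq:R}, the path passes within $D$ of
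some $t^i$ with $\epsilon n\le i\le(1-\epsilon)n$, where $D$ is independent of $n$.

If $n$ is large enough, this can only happen on the third piece. A vertex $v$ of
the first piece has $d(v,1)=d(v,Y)$, so $d(v,t^i)\le D$ would give
$\epsilon n/\kappa\le2D$. The second piece, if it is nontrivial, stays at distance
at least $\rho\ge n$ from $Y$. The fourth stays at distance at least
$(j-n)/\kappa-\rho=\rho$ from $t^i$, and the fifth at distance at least
$\epsilon n/\kappa-\kappa$. Hence $\gamma$ passes within $D$ of $t^i$, and so within
$D+\kappa n\le2\kappa n$ of $p$.
\end{proof}

From now on we also assume that $\gen t$ is malnormal. An \emph{interval} of a
coset $g\gen t$ is a set of the form $\{gt^i,gt^{i+1},\dots,gt^j\}$. The next lemma
lists standard consequences of strong contraction; compare \cite{ACT,BBF}.

\begin{lemma}\label{lem:proj}
There is a constant $C$ such that the following hold for all distinct left cosets
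$Y,Y'$ of $\gen t$ and all $x,x'\in G$.
\begin{enumerate}
\item[(a)] If $d_Y(x,x')>C$, then every geodesic from $x$ to $x'$ passes within $C$
of each point of the smallest interval containing $\pi_Y(x)\cup\pi_Y(x')$.
\item[(b)] $d_Y(x,x')\le d(x,x')+C$.
\item[(c)] $d(x,y)\ge d(x,Y)+d(p,y)-2C$ for all $y\in Y$ and $p\in\pi_Y(x)$.
\item[(d)] $\diam\pi_Y(Y')\le C$.
\item[(e)] At least one of $d_Y(x,Y')$ and $d_{Y'}(x,Y)$ is at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We increase $C$ as needed. When the projections of $x$ and $x'$ to a strongly
contracting set are far apart, every geodesic from $x$ to $x'$ passes uniformly
close to both projections \cite[Prop.~2.9]{ACT}. Together with
Lemma~\ref{lem:contracting} and the Morse property this gives (a), and (b) and (c)
follow from (a).

If $\pi_Y(Y')$ has large diameter, then by (a) a long interval of $Y$ lies within
$C+M$ of $Y'$. There are then distinct $y_1,y_2\in Y$ and an element $s$ with
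$y_1s,y_2s\in Y'$. Thus $s\notin\gen t$ and
$1\ne y_1^{-1}y_2\in\gen t\cap s\gen ts^{-1}$, contrary to malnormality. This proves
(d).

For (e), assume that $d(x,Y)\le d(x,Y')$, and let $y\in\pi_Y(x)$. If
$d_{Y'}(x,y)>C$, then (a) gives $d(x,y)\ge d(x,Y')+d_{Y'}(x,y)-3C$. So
$d_{Y'}(x,y)\le3C$ in any case, and (d) bounds $d_{Y'}(x,Y)$.
\end{proof}

We also need one elementary inequality. If a path from $1$ to $g$ of defect at most
$1$ passes within $R$ of two points $y,y'$ of a set $Y$, then
\begin{equation}\label{eq:visit}
d(y,y')\le d_Y(1,g)+4R+1 .
\end{equation}
This holds because the length of the path is at least $d(1,Y)+d(y,y')+d(g,Y)-4R$,
while $|g|\le d(1,Y)+d_Y(1,g)+d(g,Y)$.

We call $g\in G$ \emph{$B$-bounded} if $d_Y(1,g)\le B$ for every left coset $Y$ of
$\gen t$. A large projection pinches a bigon, and so hyperbolicity can be tested on
bounded elements.

\begin{lemma}\label{lem:bounded}
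There is a constant $B$ with the following property. If there is a uniform bound on
the Hausdorff distance between two geodesics from $1$ to the same $B$-bounded
element, then $G$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $w,w'$ be geodesics from $1$ to an arbitrary element, with $i$-th vertices
$w(i),w'(i)$. Suppose that $j<k$, and that $d(w(i),w'(i))$ is at most $4C$ for
$i\in\{j,k\}$ and greater than $4C$ for $j<i<k$. We claim that $w(j)^{-1}w(k)$ is
$B$-bounded, for some $B$ that depends only on $C$ and $\kappa$.

Let $Y$ be a coset. By Lemma~\ref{lem:proj}(b), the sets $\pi_Y(\{w(j),w'(j)\})$
and $\pi_Y(\{w(k),w'(k)\})$ have diameter at most $5C$. If $d_Y(w(j),w(k))$ is large
enough, then these sets are more than $C$ apart, and some $y\in Y$ lies between them
at distance greater than $2C$ from both. By Lemma~\ref{lem:proj}(a), there are
$i,i'\in[j,k]$ such that $w(i)$ and $w'(i')$ are within $C$ of $y$. Then
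$|i-i'|\le2C$, and so $d(w(i),w'(i))\le4C$. Also $d_Y(w(i),y)\le2C$ by
Lemma~\ref{lem:proj}(b), so $i\notin\{j,k\}$. This contradiction proves the claim.

The path that goes from $w(j)$ to $w'(j)$, follows $w'$ to $w'(k)$, and returns to
$w(k)$ has defect at most $8C$. By \eqref{eq:LS} it is $8KC$-close to a geodesic from
$w(j)$ to $w(k)$, and by the claim and the hypothesis that geodesic is uniformly
close to $w$. So all of $w'$ is uniformly close to $w$, and Lemma~\ref{lem:thin}
applies.
\end{proof}

\section{Generating sets of acylindrically hyperbolic groups}\label{sec:gens}

We now imitate $\Gamma_L$ in a Cayley graph of $G$, by representing the vertex
$(g,q)$ as $gt_q$ for suitable long elements $t_q$. The new generators create
shortcuts that do not exist in $\Gamma_L$. The point of the next proposition is that
these shortcuts are of no use for reaching a bounded element. The notation $|\cdot|$
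and $d$ always refers to $S$.

\begin{proposition}\label{prop:realise}
Suppose that $(G,S)$ has the FFTP, and that $t$ is a Morse element such that
$\gen t$ is a proper malnormal subgroup of $G$. Let $B\ge0$, and let
$L\subseteq\geol(G,S)$ be accepted by an automaton satisfying \eqref{eq:aut}. Then
there are elements $t_q\in G$, for $q\in Q$, such that the generating set
\[
X:=S\cup\{t_q\mid q\in Q\}^{\pm1}\cup
\{t_q^{-1}x\,t_{q\cdot x}\mid q\cdot x\text{ is defined}\}^{\pm1}
\]
has the following property. If $g$ is $B$-bounded and $q$ is an accept state, then
every word $W$ over $X$ that represents $t_{q_0}^{-1}g\,t_q$ and has length at most
$|g|+1$ is of the form
\[
(t_{q_0}^{-1}x_1t_{q_1})(t_{q_1}^{-1}x_2t_{q_2})\cdots(t_{q_{n-1}}^{-1}x_nt_{q_n}),
\]
where $q_i=q_{i-1}\cdot x_i$, and $x_1\cdots x_n$ is a word of $L$ representing $g$.
\end{proposition}

\begin{proof}
Throughout the proof $g$ is a $B$-bounded element. None of the choices that we make
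depends on $g$.

\smallskip\noindent
\emph{Step 1. There is a conjugate $\tau$ of $t$ such that, if $w\in S^*$ represents
$g$ and $l(w)\le|g|+1$, then no nonempty subword of $w$ represents an element of
$\gen\tau$.}

Choose $c\notin\gen t$ and a large integer $N$, and put $h:=t^Nc$ and
$\tau:=hth^{-1}$. Let $Y=\gen t$ and $i\ne0$, and consider the five points
\[
t^N,\qquad t^Nc,\qquad t^Nct^i,\qquad t^Nct^ic^{-1},\qquad
t^Nct^ic^{-1}t^{-N}=\tau^i .
\]
The first and second are at distance $|c|$, as are the third and fourth. The second
and third lie in a common coset different from $Y$. So do the fourth and fifth, by
malnormality. Parts (b) and (d) of Lemma~\ref{lem:proj} now give
$d_Y(t^N,\tau^i)\le2|c|+4C$. We can therefore fix $N$ so that
\[
d_Y(1,\tau^i)>B+4C+1\quad\text{for all }i\ne0 .
\]
In particular, no letter of $S$ lies in $\gen\tau$.

Suppose that a subword of $w$ represents $\tau^i$ with $i\neq0$, and replace it by a
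geodesic. By Lemma~\ref{lem:proj}(a), the resulting path passes within $C$ of two
points of a coset of $\gen t$ that are more than $B+4C+1$ apart. This contradicts
\eqref{eq:visit}. A nonempty subword representing $1$ is also impossible, because it
would have length at least $2$ and could be deleted.

\smallskip\noindent
\emph{Step 2. Choice of constants.}

The element $\tau$ is Morse and $\gen\tau$ is malnormal, so Lemma~\ref{lem:proj}
holds for the left cosets of $\gen\tau$, with some constant $C'$. Each such coset $Z$
lies within Hausdorff distance $|h|$ of a coset of $\gen t$. By
Lemma~\ref{lem:proj}(a) and \eqref{eq:visit}, there is therefore a constant $B'$ with
\begin{equation}\label{eq:Bprime}
d_Z(1,g)\le B'\quad\text{for every left coset $Z$ of }\gen\tau .
\end{equation}
Put $\Theta:=B'+2C'$. Fix an integer $A>0$ such that $|\tau^n|\ge2\Theta+4C'+2$ for
every nonzero multiple $n$ of $A$.

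By an \emph{expression} we mean an equality
\[
g=w_0\,\tau^{n_1}w_1\cdots\tau^{n_r}w_r
\]
in $G$, where each $w_k$ is a word over $S$, the words $w_1,\dots,w_{r-1}$ are
nonempty, and each $n_k$ is a nonzero multiple of $A$. Its \emph{weight} is
$\sum_k l(w_k)$. Any product of letters of $S$ and powers of $\tau^A$ that equals $g$
becomes an expression when adjacent powers are collected and trivial powers are
deleted.

\smallskip\noindent
\emph{Step 3. Suppose that $r\ge1$, and that none of $w_1,\dots,w_{r-1}$ represents an
element of $\gen\tau$. Then there is an expression with smaller $r$ whose weight is
smaller by at least $2$.}

Let $a_k$ and $b_k=a_k\tau^{n_k}$ be the partial products just before and just after
the factor $\tau^{n_k}$, and put $b_0:=1$ and $a_{r+1}:=g$. Let $Z_k:=a_k\gen\tau$. The
assumption says that $Z_k\ne Z_{k+1}$ for $1\le k<r$.

Suppose first that $d_{Z_k}(b_{k-1},a_{k+1})>\Theta$ for all $k$. We show by induction
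that $d_{Z_k}(1,b_{k-1})\le C'$. For $k=1$ this is Lemma~\ref{lem:proj}(b). If it holds
for $k$, then
\[
d_{Z_k}(1,a_{k+1})>\Theta-C'=B'+C' .
\]
When $k<r$ we have $a_{k+1}\in Z_{k+1}$, so Lemma~\ref{lem:proj}(e) gives
$d_{Z_{k+1}}(1,Z_k)\le C'$, and the induction continues because $b_k\in Z_k$. When
$k=r$, the displayed inequality contradicts \eqref{eq:Bprime}.

Hence $d_{Z}(b_{k-1},a_{k+1})\le\Theta$ for some $k$, where $Z=Z_k$. Choose
$p\in\pi_Z(b_{k-1})$ and $p'\in\pi_Z(a_{k+1})$. Using Lemma~\ref{lem:proj}(c) twice,
and then $d(p,p')\le\Theta$ twice, we obtain
\begin{align*}
l(w_{k-1})+l(w_k)
&\ge d(b_{k-1},p)+d(p,a_k)+d(b_k,p')+d(p',a_{k+1})-4C'\\
&\ge d(b_{k-1},a_{k+1})+d(a_k,b_k)-2\Theta-4C'\\
&\ge d(b_{k-1},a_{k+1})+2 .
\end{align*}
So it suffices to replace $w_{k-1}\tau^{n_k}w_k$ by a geodesic word.

\smallskip\noindent
\emph{Step 4. Every expression has weight at least $|g|$, and an expression of weight
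at most $|g|+1$ has $r=0$.}

If $r\ge1$ and Step~3 does not apply, then some $w_k$ with $0<k<r$ represents an element
of $\gen\tau$. We may then exchange $w_k$ with $\tau^{n_{k+1}}$ and collect powers. This
reduces $r$, preserves the weight, and leaves the word $w_0w_1\cdots w_r$ unchanged. So
one of the two operations always applies, and the first assertion follows by induction
on $r$.

Now suppose that the weight is at most $|g|+1$ and that $r\ge1$. By the first
assertion, Step~3 can never apply, and so $r$ is reduced to $0$ by exchanges alone. Hence
$w_0w_1\cdots w_r$ represents $g$ and has a nonempty subword representing an element of
$\gen\tau$. This contradicts Step~1.

\smallskip\noindent
\emph{Step 5. The generators.}

Choose distinct odd positive integers $m_q$ for $q\in Q$, put $m_0:=0$ for the extra
level $0$ of $\Gamma_L$, and let $t_q:=\tau^{Am_q}$. By Step~1, the identity does not
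lie in $X$. Let $W$ be as in the statement. Write each letter of $W$ in one of the forms
listed in the definition of $X$, and call it vertical if we have written it as
$t_p^{\pm1}$ with $p\in Q$. Each of the other letters then has the form
$t_p^{-1}x\,t_{p'}$, where $\Gamma_L$ has horizontal edges reading $x$ from level $p$ to
level $p'$.

Collect the powers of $\tau$ in the product $g=t_{q_0}W\,t_q^{-1}$. We obtain an
expression whose weight is the number of non-vertical letters of $W$. By Step~4, at most
one letter of $W$ is vertical, and every collected exponent is zero. In particular the
sum of all the exponents is zero. Each non-vertical letter contributes an even multiple
of $A$ to this sum, and so do $t_{q_0}$ and $t_q^{-1}$ taken together. A vertical letter
contributes an odd multiple of $A$, so there is no vertical letter.

The integers $m_p$ are distinct. So the vanishing of the collected exponents says that
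the first letter starts at level $q_0$, that each further letter starts at the level
where the previous one ends, and that the last ends at level $q$. Thus $W$ describes a
path in $\Gamma_L$ from $(1,q_0)$ to $(g,q)$, and Lemma~\ref{lem:run} completes the proof.
\end{proof}

We refer to \cite{Osin} for acylindrically hyperbolic groups, and use only the following
facts about such a group $G$. It has a maximal finite normal subgroup $F$ and a proper
hyperbolically embedded subgroup $H=\gen t\times F$, with $t$ of infinite order
\cite[Thm.~2.24]{DGO}. The intersection $H\cap gHg^{-1}$ is finite for all $g\notin H$
\cite[Prop.~4.33]{DGO}, and $t$ is Morse~\cite{Sisto}. It follows that the image of $t$
in $G/F$ is a Morse element that generates a proper malnormal subgroup.

\begin{theorem}\label{thm:main}
Let $G$ be an acylindrically hyperbolic group. Then $G$ has the FFTP over every
generating set if and only if $G$ is hyperbolic.
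\end{theorem}

\begin{proof}
Hyperbolic groups have the FFTP over every generating set. Suppose conversely that $G$
has this property.

We first check that $G/F$ inherits it. Let $\bar X$ generate $G/F$, and let $X$ consist
of the nontrivial elements in the preimage of $\bar X\cup\{1\}$. An element of
$G\setminus F$ has the same length over $X$ as its image has over $\bar X$, and elements
of $F$ have length at most $1$. So any lift of a non-geodesic word over $\bar X$ is
non-geodesic. The lift is uniformly close to a shorter word, whose image is the word
required. Since $G$ is hyperbolic if $G/F$ is, we may assume that $F=1$.

Fix a generating set $S$ and an element $t$ as above, and let $B$ be given by
Lemma~\ref{lem:bounded}. Apply Proposition~\ref{prop:realise} to $L=\sphl(G,S)$, which is
regular by Lemma~\ref{lem:SL}. By assumption, the resulting generating set $X$ has the
FFTP.

Let $g$ be $B$-bounded, let $w$ be a geodesic word over $S$ for $g$, and let $q$ be the
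state reached by $y_g$. The word $t_{q_0}^{-1}w\,t_q$ over $X$ has length $|g|+2$. It is
not geodesic, because the run of $y_g$ gives a word of length $|g|$ for the same element.
So it is uniformly close to a shorter word $W$, and by
Proposition~\ref{prop:realise} the word $W$ comes from the run of $y_g$.

Read both words from the vertex $t_{q_0}$. The first visits the vertices of $w$, together
with $t_{q_0}$ and $gt_q$. The second visits the vertices of $y_g$, each multiplied on the
right by one of the finitely many elements $t_p$. As the word metrics of $S$ and $X$ are
bi-Lipschitz equivalent, the Hausdorff distance between $w$ and $y_g$ is bounded
independently of $g$ and $w$. By Lemma~\ref{lem:bounded}, $G$ is hyperbolic.
\end{proof}

For $G\ne1$ the group $G*\Z$ is acylindrically hyperbolic, and it is hyperbolic exactly
when $G$ is. This gives the following.

\begin{corollary}\label{cor:free}
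A group $G$ is hyperbolic if and only if $G*\Z$ has the FFTP over every generating set.
\end{corollary}

When the Cayley graph contains a periodic flat quadrant, a different choice of $L$ destroys
regularity as well.

\begin{corollary}\label{cor:notreg}
Let $G$ be acylindrically hyperbolic with no nontrivial finite normal subgroup, and
suppose that $(G,S)$ has the FFTP. Suppose that $a,b\in S^*$ represent a basis of a
subgroup $\Z^2$, and that $a^mb^n$ is geodesic for all $m,n\ge0$. Then $\geol(G,X)$ is not
regular for some generating set $X$.
\end{corollary}

\begin{proof}
Choose $t$ as before. Only finitely many elements of $\gen{a,b}$ have length below a given
bound. So, when $m$ and $n$ are large, a point within $C$ of both geodesics $a^mb^n$ and
$b^na^m$ is uniformly close to one of their two common endpoints. By
Lemma~\ref{lem:proj}(a), there are therefore $B$ and $n_0$ such that $a^mb^n$ is $B$-bounded
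for all $m,n\ge n_0$.

The language $L=(ab)^+$ consists of geodesics, and has an automaton satisfying
\eqref{eq:aut} with a single accept state $q$. Let $X$ be given by
Proposition~\ref{prop:realise}. For $m,n\ge n_0$, the word $t_{q_0}^{-1}a^mb^n\,t_q$ over
$X$ is non-geodesic if and only if some word of $L$ represents $a^mb^n$, that is, if and
only if $m=n$. Hence $\geol(G,X)$ is not regular.
\end{proof}

For example, the corollary applies to every right-angled Artin group that is neither free
nor a nontrivial direct product. These groups are acylindrically hyperbolic~\cite{Osin}, and
have the FFTP over their standard generators~\cite{Noskov}.

\section{Cone types in cubulated groups}\label{sec:cubes}

Let $\Gamma$ be a $G$-graph with base vertex $o$. The \emph{cone} at a vertex $v$ is the set
of paths starting at $v$ that extend a geodesic from $o$ to $v$ to a geodesic. We say that
$\Gamma$ has \emph{finitely many cone types} if, for each $o$, the cones lie in finitely many
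$G$-orbits. For a Cayley graph this is equivalent to the regularity of $\geol$. We call $G$
\emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{theorem}\label{thm:cubes}
A cubulated group $G$ is hyperbolic if and only if every $G$-graph has finitely many cone
types.
\end{theorem}

\begin{proof}
One direction is Cannon's argument; see \cite{Antolin} for graphs with the FFTP. For the
other, suppose that $G$ is not hyperbolic, and let $\Lambda$ be the $1$-skeleton of the cube
complex, with metric $d$.

A \emph{$k$-grid of side $n$} is an isometrically embedded copy in $\Lambda$ of
$\{0,\dots,n\}^k$ with the $\ell^1$-metric. Since $\Lambda$ is not hyperbolic, it contains
$2$-grids of every side \cite{Hagen,Genevois}. Let $k\ge2$ be the largest integer for which
there are $k$-grids of every side; it is at most the dimension of the complex. Fix $R$ such
that there is no $(k+1)$-grid of side $R$. Call a pair of opposite corners of a $k$-grid of
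side $R$ a \emph{block}. A \emph{chain} from $u$ to $v$ is a sequence $u=v_0,\dots,v_r=v$ in
which consecutive terms form blocks and $rkR=d(u,v)$.

We build a $G$-graph $\Gamma$ from $\Lambda$ as follows. For each vertex $v$ we add a new
vertex $v'$ and an edge $vv'$, and for each block $\{u,v\}$ we add an arc of length $kR$ from
$u'$ to $v'$. Then $d_\Gamma(u',v)=d(u,v)+1$. Because $\Lambda$ is bipartite,
$d_\Gamma(u',v')$ is $d(u,v)$ if there is a chain from $u$ to $v$, and is $d(u,v)+2$
otherwise. Hence
\begin{equation}\label{eq:chain}
\parbox{0.8\textwidth}{the edge $vv'$ extends a geodesic from $u'$ to $v$ if and only if there
is no chain from $u$ to $v$.}
\end{equation}

Suppose that $\Gamma$ has finitely many cone types. There are finitely many orbits of base
vertices, so there are at most $N$ cone types for every base vertex, for some $N$. Choose
positive multiples $n_0,\dots,n_N$ of $R$ with $n_{j+1}>k^2Rn_j$. Take a $k$-grid of side
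$n_N$ with origin $o$, and put $x_j:=(n_j,0,\dots,0)$. With $o'$ as base vertex, some $g\in G$
maps the cone at $x_i$ onto the cone at $x_j$, for some $i<j$.

Let $\alpha$ be a geodesic in the grid from $x_i$ to $y:=(n_i,\dots,n_i)$. Then $\alpha$ lies
in the cone at $x_i$. The diagonal of the grid gives a chain from $o$ to $y$, so by
\eqref{eq:chain} the path $\alpha$ followed by $yy'$ does not lie in that cone. Put $z:=gy$.
Applying $g$ and using \eqref{eq:chain} again, we find that $x_j$ lies on a geodesic from $o$
to $z$, that $d(x_j,z)=(k-1)n_i$, and that there is a chain from $o$ to $z$.

This chain has at least $n_j/(kR)>kn_i$ blocks, and each hyperplane that separates $o$ from $z$
separates exactly one of the blocks. Only $(k-1)n_i$ of these hyperplanes fail to separate $o$
from $x_j$. So there is a $k$-grid of side $R$ all of whose hyperplanes separate $o$ from
$x_j$. The gate projection embeds this grid isometrically in the interval $I(o,x_j)$, the
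union of the geodesics from $o$ to $x_j$.

Finally, let $u:=(0,R,0,\dots,0)$ and $v:=(n_j,R,0,\dots,0)$ in the large grid. Every
hyperplane separating $o$ from $x_j$ crosses every hyperplane separating $o$ from $u$.
Therefore $I(o,v)$ is isomorphic to $I(o,x_j)\times I(o,u)$, and so contains a $(k+1)$-grid of
side $R$. This contradicts the choice of $R$.
\end{proof}

\section{Regular geodesics with non-regular conjugacy geodesics}\label{sec:conj}

Let $G=F\times F\times\gen c$, where $F$ is free on $\{a,b\}$ and $c$ has order $4$. Put
$\Sigma:=\{1,a^{\pm1},b^{\pm1}\}$. Let $X$ consist of the nontrivial elements $(x,y,c^k)$ with
$x,y\in\Sigma$, where
\begin{itemize}
\item $k$ is arbitrary if $x=1$ or $y=1$;
\item $k\in\{0,1,-1\}$ if $(x,y)=(b,b)^{\pm1}$;
\item $k=0$ in all other cases.
\end{itemize}
This is an inverse-closed generating set.

\begin{theorem}\label{thm:conj}
The pair $(G,X)$ has the FFTP, and so $\geol(G,X)$ and $\sphl(G,X)$ are regular. However,
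$\geocl(G,X)$ is not regular, and neither is $\mincl(G,X)$ for a suitable ordering of $X$.
\end{theorem}

\begin{proof}
The first two coordinates of the letters of a word over $X$ spell two words over $\Sigma$,
which we call its \emph{tracks}. A track is \emph{reduced} if it contains neither the symbol
$1$ nor a subword $xx^{-1}$. For reduced words $u,v$ of equal length, let $m(u,v)$ be the
number of positions at which both have the letter $b$ or both have the letter $b^{-1}$. Let
$\|k\|\in\{0,1,2\}$ be the length of $c^k$ over $\{c^{\pm1}\}$.

Suppose that two tracks of equal length are prescribed. If one of them contains the symbol $1$,
then the third coordinates can be chosen to have any given product (a trivial letter, should
one arise, is omitted). If they are reduced words $u,v$, then the product $c^k$ can be obtained
exactly when $m(u,v)\ge\|k\|$. Hence, for all reduced words $u$ and $v$,
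\begin{equation}\label{eq:length}
|(u,v,c^k)|=
\begin{cases}
l(u)+1 & \text{if $l(u)=l(v)$ and $m(u,v)<\|k\|$},\\
\max\{l(u),l(v)\} & \text{otherwise}.
\end{cases}
\end{equation}

To prove the FFTP, let $W$ be a non-geodesic word of length $n$, and let $c^k$ be the third
coordinate of the element that it represents. Neither track of $W$ is reduced. Shorten each
track by one symbol, either by deleting a $1$ or by replacing a subword $xx^{-1}$ by $1$. If
one of the new tracks is not reduced, then we may assume that it contains a $1$, after replacing
a subword $xx^{-1}$ by $11$ if necessary. If both are reduced, say $u$ and $v$, then
$m(u,v)\ge\|k\|$ by \eqref{eq:length}, because $W$ is not geodesic. In either case the third
coordinates can be chosen to have product $c^k$. This gives a word of length less than $n$ for
the same element. Each track has undergone at most two local changes and $\gen c$ is finite, so
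this word is uniformly close to $W$. The regularity of $\geol$ and $\sphl$ now follows from
\cite[Prop.~4.1]{NS} and Lemma~\ref{lem:SL}.

Next consider the letters
\[
Z=(1,1,c^2),\qquad A=(a,a,1),\qquad P=(b,a,1),\qquad Q=(a,b,1),
\]
and the words $W_{ij}:=ZPA^iPQA^jQ$ for $i,j\ge0$. Put $n:=i+j+4$. The word $W_{ij}$ has length
$n+1$ and represents $(u,v,c^2)$, where
\[
u=b\,a^i\,b\,a^{j+2}\qquad\text{and}\qquad v=a^{i+2}\,b\,a^j\,b
\]
are cyclically reduced of length $n$. By \eqref{eq:length}, this element has a conjugate of
length at most $n$ if and only if $m(u',v')=2$ for some cyclic permutations $u'$ of $u$ and $v'$
of $v$. The two letters $b$ divide the cyclic word $u$ into arcs of lengths $i+1$ and $j+3$, and
they divide $v$ into arcs of lengths $j+1$ and $i+3$. So they can both be aligned if and only if
$i=j$. Therefore
\[
\geocl(G,X)\cap ZPA^*PQA^*Q=\{W_{ij}\mid i\ne j\},
\]
and $\geocl(G,X)$ is not regular.

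Finally, order $X$ so that $Z$ comes first. Since $m(u,v)=0$, the word $W_{ij}$ is geodesic. It
is the only geodesic for its element that begins with $Z$, because the remaining tracks must be
$u$ and $v$. So $W_{ij}\in\sphl(G,X)$ for all $i,j$, and the same intersection shows that
$\mincl(G,X)$ is not regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Antolin} Y.~Antol\'in, Counting subgraphs in fftp graphs with symmetry,
\emph{Math. Proc. Cambridge Philos. Soc.} 170 (2021).

\bibitem{AC} Y.~Antol\'in and L.~Ciobanu, Finite generating sets of relatively hyperbolic
groups and applications to geodesic languages, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{ADT} T.~Aougab, M.~G.~Durham and S.~J.~Taylor, Pulling back stability with
applications to $\mathrm{Out}(F_n)$ and relatively hyperbolic groups,
\emph{J. London Math. Soc.} 96 (2017).

\bibitem{ACT} G.~N.~Arzhantseva, C.~H.~Cashen and J.~Tao, Growth tight actions,
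\emph{Pacific J. Math.} 278 (2015).

\bibitem{AL} L.~Asencio-Mart\'in and P.~L\'opez-Larios, Groups with finitely many shortlex
cones, arXiv:2607.14036.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Constructing group actions on
quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem{CW} M.~Calvez and B.~Wiest, Morse elements in Garside groups are strongly
contracting, arXiv:2106.14826.

\bibitem{Cannon} J.~W.~Cannon, The combinatorial structure of cocompact discrete hyperbolic
groups, \emph{Geom. Dedicata} 16 (1984).

\bibitem{CH} L.~Ciobanu and S.~Hermiller, Conjugacy growth series and languages in groups,
\emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{CHHR} L.~Ciobanu, S.~Hermiller, D.~Holt and S.~Rees, Conjugacy languages in groups,
\emph{Israel J. Math.} 211 (2016); arXiv:1401.7203.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups and
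rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).

\bibitem{DMS} C.~Dru\c tu, S.~Mozes and M.~Sapir, Divergence in lattices in semisimple Lie
groups and graphs of groups, \emph{Trans. Amer. Math. Soc.} 362 (2010); corrigendum, 370 (2018).

\bibitem{Elder} M.~Elder, Regular geodesic languages and the falsification by fellow traveler
property, \emph{Algebr. Geom. Topol.} 5 (2005).

\bibitem{Genevois} A.~Genevois, Hyperbolicities in CAT(0) cube complexes,
\emph{Enseign. Math.} 65 (2019).

\bibitem{Hagen} M.~F.~Hagen, Weak hyperbolicity of cube complexes and quasi-arboreal groups,
\emph{J. Topol.} 7 (2014).

\bibitem{HNS} S.~Hughes, P.~S.~Nairne and D.~Spriano, Regularity of quasigeodesics
characterises hyperbolicity, arXiv:2205.08573.

\bibitem{NS} W.~D.~Neumann and M.~Shapiro, Automatic structures, rational growth, and
geometrically finite hyperbolic groups, \emph{Invent. Math.} 120 (1995).

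\bibitem{Noskov} G.~A.~Noskov, Growth of certain non-positively curved cube groups,
\emph{European J. Combin.} 21 (2000).

\bibitem{Osin} D.~Osin, Acylindrically hyperbolic groups,
\emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{Pap} P.~Papasoglu, Strongly geodesically automatic groups are hyperbolic,
\emph{Invent. Math.} 121 (1995).

\bibitem{Sisto} A.~Sisto, Quasi-convexity of hyperbolically embedded subgroups,
\emph{Math. Z.} 283 (2016).

\bibitem{SZ} A.~Sisto and A.~Zalloum, Morse subsets of injective spaces are strongly
contracting, arXiv:2208.13859.

\end{thebibliography}

\end{document}
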